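\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Minimum energy of graphs with given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{energy} of a graph is the sum of the absolute values of its adjacency eigenvalues. We determine asymptotically, for every $m$, the minimum energy of a connected graph with $n$ vertices and $m$ edges. For $m>n^2/4$, we prove a lower bound that is attained exactly by the complete multipartite graphs in which all parts but the smallest are equal. Moreover, if $n\ge 60$ and $m\ge 2n^2/5$, then every graph of minimum energy is complete multipartite, and our bound is within $0.44$ of the minimum.
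\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$ of order $n$, let $A(G)$ be its adjacency matrix, and let
\[\lambda_1(G)\ge \lambda_2(G)\ge \cdots \ge \lambda_n(G)\]
be the eigenvalues of $A(G)$. The \emph{energy} of $G$ is $\E(G)=\sum_i|\lambda_i(G)|$. Since $A(G)$ has trace zero, $\E(G)$ is twice the sum of the positive eigenvalues. We write $e(G)$ and $t(G)$ for the numbers of edges and triangles of $G$. The complete multipartite graph with parts of sizes $z_1,\ldots,z_r$ is denoted by $K_{z_1,\ldots,z_r}$, where empty parts are allowed and ignored. For $n\ge 2$ and $n-1\le m\le \binom n2$, define
\[\E_n(m)=\min\{\E(G): G \text{ is connected and has $n$ vertices and $m$ edges}\}.\]

Energy was introduced by Gutman \cite{Gutman}, and much of its theory concerns extremal values, see the book \cite{LSG} and the survey \cite{Nikiforov}. Recent lower bounds involve the independence number \cite{KP}, and the rank together with the average degree \cite{Mojallal}. The basic lower bounds in terms of order and size were given in 1999 by Caporossi, Cvetkovi\'c, Gutman and Hansen.

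\begin{theorem}[\cite{CCGH}]\label{thm:CCGH}
If $G$ has $n$ vertices and $m$ edges, then $\E(G)\ge 2\sqrt m$ and $\E(G)\ge 4m/n$.
\end{theorem}

The first bound is attained by complete bipartite graphs, so it is of use only up to $m=n^2/4$. The second is attained by regular complete multipartite graphs, which occur only when $m=(1-\frac1k)\frac{n^2}{2}$ for an integer $k$. These bounds arose from a computer study of the following question.

\begin{problem}[cf.\ \cite{CCGH}]\label{prob:main}
How small can the energy of a connected graph with $n$ vertices and $m$ edges be, and which graphs attain the minimum?
\end{problem}

For $m\le 2n-4$, it was conjectured in \cite{CCGH} that the minimum is attained by one of two explicit graphs. Later work has concentrated on this range. The cases $n\le m\le n+3$ were treated in a series of papers running from Hou \cite{Hou} to Ma and Bai \cite{MB}, and bipartite graphs by Li, Zhang and Wang \cite{LZW}. For larger $m$, we know of no general lower bound on $\E_n(m)$ that improves on Theorem \ref{thm:CCGH}.

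In this paper, we settle Problem \ref{prob:main} asymptotically for all $m$, and we find the structure of the extremal graphs when the density is at least $\frac45$. Let $n>0$ and $0\le m<n^2/2$ be real. There is a unique triple $(k,x,y)$, with $k\ge1$ an integer and $x>y\ge 0$, such that
\begin{equation}\label{eq:profile}
kx+y=n \quad\text{and}\quad \binom k2x^2+kxy=m.
\end{equation}
Indeed, $k=\lfloor n^2/(n^2-2m)\rfloor$ and $x-y=\sqrt{n^2-2(k+1)m/k}$. We call $(k,x,y)$ the \emph{profile} of $(n,m)$, and we define
\[\ell(n,m)=\frac{(k-1)x+\sqrt{(k-1)^2x^2+4kxy}}{2}.\]
If $x$ and $y$ are integers, this is the largest eigenvalue of $K_{x,\ldots,x,y}$, with $k$ parts of size $x$. If $m\le n^2/4$, then $\ell(n,m)=\sqrt m$. Our first result is a lower bound that does not need connectivity.

\begin{theorem}\label{thm:lower}
If $G$ has $n$ vertices and $m\ge 1$ edges, then
\[\E(G)\ge 2\ell(n,m).\]
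When $m>n^2/4$, equality holds if and only if $G\cong K_{x,\ldots,x,y}$, where $(k,x,y)$ is the profile of $(n,m)$.
\end{theorem}

This contains both bounds of Theorem \ref{thm:CCGH}. For an example, take $m=0.2925\,n^2$. Theorem \ref{thm:CCGH} gives $\E(G)\ge 1.17n$, while Theorem \ref{thm:lower} gives $\E(G)\ge 1.2n$, which is attained by the balanced blow-ups of $K_{9,9,2}$. The next result shows that $\E_n(m)=(2+o(1))\,\ell(n,m)$ whenever $m/n\to\infty$.

\begin{theorem}\label{thm:upper}
For all $n-1\le m\le\binom n2$, we have $\E_n(m)\le 2\ell(n,m)+2\sqrt n+2$.
\end{theorem}

For dense graphs, we can say much more.

\begin{theorem}\label{thm:dense}
Suppose $n\ge 60$ and $\frac25n^2\le m\le \binom n2$. Let $G^*$ have minimum energy among all graphs, connected or not, with $n$ vertices and $m$ edges. Then $G^*$ is complete multipartite, and
\[2\ell(n,m)\le \E(G^*)=\E_n(m)<2\ell(n,m)+0.44.\]
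\end{theorem}

In this range, Problem \ref{prob:main} thus becomes a question about partitions of an integer: $\frac12\E_n(m)$ is the least $\lambda>0$ such that $\sum_i z_i/(\lambda+z_i)=1$ for some positive integers $z_i$ with $\sum_i z_i=n$ and $\sum_i z_i^2=n^2-2m$.

It remains to consider $m=O(n)$, where connectivity affects the leading term. For real $\mu\ge 1$, write $\mu=h+\theta$ with $h=\lfloor\mu\rfloor$, and define the continuous functions
\[\varphi(\mu)=(1-\theta)\min\left\{h\theta,\ \frac{\mu-1}{h}\right\}\quad\text{and}\quad \psi(\mu)=\sqrt{\mu+2\sqrt{\varphi(\mu)}}.\]

\begin{theorem}\label{thm:sparse}
Fix $\mu\ge1$. If $m=m(n)\ge n-1$ and $m/n\to\mu$, then
\[\lim_{n\to\infty}\frac{\E_n(m)}{2\sqrt n}=\psi(\mu).\]
\end{theorem}

For $\mu\le 2$, this agrees with the graphs proposed in \cite{CCGH}. A new feature appears for $\mu>2$, where two constructions compete. Both have $h+1$ vertices of linear degree, and a positive fraction of the other vertices is joined to all of them. Each remaining vertex has $h$ neighbours when $\theta<\frac1{h+1}$, but is a leaf when $\theta>\frac1{h+1}$.

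Our method has a parallel in the work of Kumar, Mohar, Pragada and Zhan \cite{KMPZ} on the maximum of $\alpha\lambda_1+(1-\alpha)\lambda_2$ over trees. They treat the eigenvalues as free variables, subject only to the trace constraint $\lambda_1^2+\lambda_2^2\le n-1$. Short double comets have so few nonzero eigenvalues that they solve this relaxed problem up to a small rounding error, and so a tree that loses more than this error cannot be extremal. We apply a similar relaxation to the sum of all positive eigenvalues, with complete multipartite graphs in place of double comets. To make the relaxation tight, we add the trace of $A(G)^3$, which we control by Razborov's theorem on triangle density \cite{Razborov}. For Theorem \ref{thm:sparse}, we use an idea found in \cite{KMPZ} and earlier in \cite{TT}, namely that a few vertices of linear degree carry the leading term.

Section \ref{sec:prelim} collects the tools we need. Theorems \ref{thm:lower} and \ref{thm:upper} are proved in Section \ref{sec:bounds}, Theorem \ref{thm:dense} in Section \ref{sec:dense}, and Theorem \ref{thm:sparse} in Section \ref{sec:sparse}. Section \ref{sec:conclusion} describes what remains open.

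\section{Preliminaries}\label{sec:prelim}

We write $\sigma_j$ for the $j$-th elementary symmetric function of a list of real numbers. The graph $K_{z_1,\ldots,z_r}$ has $\sigma_1(z)$ vertices, $\sigma_2(z)$ edges and $\sigma_3(z)$ triangles. If $(n,m)$ has profile $(k,x,y)$, we put
\[\tau(n,m)=\sigma_3(x,\ldots,x,y)=\binom k3x^3+\binom k2x^2y.\]
A solution $(k,x,x)$ of \eqref{eq:profile} corresponds to the profile $(k+1,x,0)$, and both triples give the same values in the formulas for $\ell$ and $\tau$. Hence $\ell$ and $\tau$ are continuous on $\{0\le m<n^2/2\}$, and they are smooth where $y>0$.

The following is Razborov's theorem. The form below, valid for every $n$, is the triangle case of the main theorem of \cite{Reiher}.

\begin{theorem}[\cite{Razborov}, cf.\ \cite{Reiher}]\label{thm:Razborov}
If $G$ has $n$ vertices and $m$ edges, then $t(G)\ge\tau(n,m)$.
\end{theorem}

Its much easier analogue for lists of numbers is well known. We include a proof because we need the case of equality.

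\begin{lemma}\label{lem:sigma3}
Let $z$ be a list of nonnegative reals with $\sigma_1(z)=u>0$ and $\sigma_2(z)=v$, and let $(k,x,y)$ be the profile of $(u,v)$. Then $\sigma_3(z)\ge\tau(u,v)$. Equality holds if and only if $z=(x,\ldots,x,y)$, up to order and zero entries.
\end{lemma}

\begin{proof}
By compactness, we may assume that $z$ minimizes $\sigma_3$ among the nonnegative lists of its length with these values of $\sigma_1$ and $\sigma_2$. Suppose $z$ has three entries $a>b\ge c>0$. For small $\varepsilon>0$, the cubic $(X-a)(X-b)(X-c)+\varepsilon$ has three positive roots. (If $b=c$, the double root is a local maximum, so it splits into two real roots.) Replacing $a,b,c$ by these roots preserves $\sigma_1$ and $\sigma_2$ and decreases $\sigma_3$ by $\varepsilon$, a contradiction. So all positive entries but the smallest are equal, and the uniqueness of the profile finishes the proof.
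\end{proof}

Next, we express the first three traces through the positive and negative eigenvalues separately.

\begin{lemma}\label{lem:traces}
Let $\lambda_1\ge\cdots\ge\lambda_r$ be reals with $\sum\lambda_i=0$, $\sum\lambda_i^2=2m>0$ and $\sum\lambda_i^3=6t$. Let $p_j$ and $q_j$ be the values of $\sigma_j$ on the positive $\lambda_i$ and on the absolute values of the negative $\lambda_i$, respectively. Put $s=p_1=q_1$ and $\eta=s-\lambda_1$. Then
\begin{enumerate}[$(i)$]
\item $q_2=s^2-m-p_2$ and $2t=sq_2-q_3-(sp_2-p_3)$;
\item $p_2\ge\lambda_1\eta$ and $sp_2-p_3\ge s\lambda_1\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Newton's identities, $\sigma_2(\lambda)=-m$ and $\sigma_3(\lambda)=2t$. To get $(i)$, compare coefficients in
\[\prod_i(1+\lambda_iX)=(1+sX+p_2X^2+p_3X^3+\cdots)(1-sX+q_2X^2-q_3X^3+\cdots).\]
Let $p_j'$ be the value of $\sigma_j$ on the positive $\lambda_i$ with $i\ge2$. Then $p_2=\lambda_1\eta+p_2'$ and $p_3=\lambda_1p_2'+p_3'$, so $sp_2-p_3=s\lambda_1\eta+\eta p_2'-p_3'$. Since $\eta p_2'=p_1'p_2'\ge p_3'$, assertion $(ii)$ follows.
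\end{proof}

We recall two facts about complete multipartite graphs. The second is a quantitative form of a theorem of Smith \cite{Smith}.

\begin{lemma}[\cite{EH, Smith}]\label{lem:multipartite}
If $K_{z_1,\ldots,z_r}$ has an edge, then it has exactly one positive eigenvalue $\lambda$, which satisfies $\sum_i z_i/(\lambda+z_i)=1$. In particular, its energy is $2\lambda$.
\end{lemma}

\begin{lemma}\label{lem:Smith}
Let $G$ be a graph with an edge. Either $\lambda_2(G)>0.31$, or the non-isolated vertices of $G$ induce a complete multipartite graph.
\end{lemma}

\begin{proof}
If two components contain edges, then $\lambda_2(G)\ge1$. Otherwise, suppose that the nontrivial component is not complete multipartite. Then it has an edge $ab$ and a vertex adjacent to neither $a$ nor $b$, and hence a vertex $v$ at distance exactly $2$ from $\{a,b\}$. Let $u$ be adjacent to $v$ and to one of $a,b$. The set $\{a,b,u,v\}$ induces a path or a triangle with a pendant edge. These graphs have second eigenvalues $0.618\ldots$ and $0.311\ldots$, so the assertion follows by interlacing.
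\end{proof}

Let $\|M\|_*$ be the sum of the singular values of a matrix $M$. This is a unitarily invariant norm, and $\E(G)=\|A(G)\|_*$. Parts $(i)$ and $(ii)$ below are standard (see \cite{DS}), and $(iii)$ is a weak form of a result in \cite{AA}.

\begin{lemma}\label{lem:norm}
Let $G$ be a graph.
\begin{enumerate}[$(i)$]
\item Adding or deleting $d$ edges with a common end changes $\E(G)$ by at most $2\sqrt d$.
\item If $X,Y,Z\subseteq V(G)$ are disjoint and $B$ is the $Y\times Z$ submatrix of $A(G)$, then $\E(G)\ge\E(G[X])+2\|B\|_*$.
\item If $G$ has maximum degree at most $\Delta$ and no isolated vertex, then $|V(G)|\le\sqrt\Delta\,\E(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is the triangle inequality, since a star with $d$ edges has energy $2\sqrt d$. For a diagonal matrix $U$ with diagonal entries $\pm1$, we have $\|\frac12(M\pm UMU)\|_*\le\|M\|_*$. So the norm does not increase if we keep only the diagonal blocks, or only the off-diagonal blocks, of a $2\times2$ block matrix. Repeated use of this gives $(ii)$. For $(iii)$, let $R$ have entries $(\deg(u)\deg(v))^{-1/2}$ for $u\sim v$, and $0$ elsewhere. Its operator norm is $1$, so $\E(G)\ge\tr(A(G)R)\ge\sum_u\sqrt{\deg(u)/\Delta}$.
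\end{proof}

Finally, we need Cauchy's refinement of the four squares theorem.

\begin{lemma}[Cauchy, see \cite{Nathanson}]\label{lem:Cauchy}
Let $\alpha,\beta$ be odd positive integers with $\beta^2<4\alpha$ and $3\alpha<\beta^2+2\beta+4$. Then there are four nonnegative integers whose sum is $\beta$ and whose squares sum to $\alpha$.
\end{lemma}

\section{Bounding $\E_n(m)$ for all $m$}\label{sec:bounds}

\subsection{The relaxed problem}

For $u>0$ and $0\le v<u^2/2$, define
\[F(u,v)=uv-\tau(u,v).\]

\begin{proposition}\label{prop:F}
Let $(u,v)$ have profile $(k,x,y)$ with $y>0$. Then
\[-\frac{\partial\tau}{\partial u}=\binom k2x^2\ge\frac{k-1}{k+1}\,v,\qquad 0\le\frac{\partial F}{\partial u}\le 2v,\qquad 0<\frac{\partial F}{\partial v}\le\frac{2u}{k+1}.\]
\end{proposition}

\begin{proof}
With $u$ fixed, we have $dy=-k\,dx$. Hence
\begin{equation}\label{eq:dv}
dv=-k(x-y)\,dx\quad\text{and}\quad d\tau=-k(k-1)x(x-y)\,dx,
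\end{equation}
so $\partial\tau/\partial v=(k-1)x$. Since $\tau(cu,c^2v)=c^3\tau(u,v)$, we also have $u\frac{\partial\tau}{\partial u}+2v\frac{\partial\tau}{\partial v}=3\tau$, which gives $\partial\tau/\partial u=-\binom k2x^2$. Thus $\partial F/\partial u=v+\binom k2x^2$ and $\partial F/\partial v=x+y$. The inequalities follow from $\binom k2x^2\le v\le\binom{k+1}2x^2$ and $y\le x$.
\end{proof}

A horizontal or vertical segment in the domain of $F$ has only finitely many points with $y=0$, unless it lies on the line $v=0$, where $F=\tau=0$. So we may integrate these bounds along such segments. In particular, $F$ is nondecreasing in $u$ and strictly increasing in $v$.

\begin{proposition}\label{prop:ell}
Let $0<m<n^2/2$, let $(k,x,y)$ be the profile of $(n,m)$, and put $\ell=\ell(n,m)$ and $\hat q=\ell^2-m$. Then
\begin{enumerate}[$(i)$]
\item $0\le\hat q<\ell^2/2$ and $F(\ell,\hat q)=2\tau(n,m)$;
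\item $\dfrac{kx}{\ell+x}+\dfrac{y}{\ell+y}=1$ and $\dfrac{2m}{n}\le\ell\le n-x+\dfrac{x^2}{4\ell}$;
\item if $y>0$, then $0<\dfrac{\partial\ell}{\partial m}\le\dfrac{2k-1}{k\ell}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By definition, $\ell$ is a root of $X^2-(k-1)xX-kxy$, which is equivalent to the equation in $(ii)$. Let $-w$ be the other root. Then $\ell=(k-1)x+w$ and $w(w+(k-1)x)=kxy$, which implies $y\le w<x$.

Let $z=(x,\ldots,x,y)$, and let $M$ be the matrix of order $k+1$ with zero diagonal and $M_{ij}=\sqrt{z_iz_j}$ for $i\ne j$. Its eigenvalues are $\ell$, $-w$, and $-x$ with multiplicity $k-1$. Also, $\tr M=0$, $\tr M^2=2m$ and $\tr M^3=6\tau(n,m)$. Apply Lemma \ref{lem:traces} to these eigenvalues, with $s=\ell$ and $p_2=p_3=0$. We get $q_2=\hat q$ and $2\tau(n,m)=\ell\hat q-q_3$. Here $q_j=\sigma_j(x,\ldots,x,w)$, so $0\le \hat q<\ell^2/2$ and $q_3=\tau(\ell,\hat q)$. This proves $(i)$.

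The Rayleigh quotient of the vector $(\sqrt{z_i})_i$ gives $\ell\ge2m/n$. Moreover, using $w\ell=kxy$,
\[\ell+x-n=w-y=\frac{y(x-w)}{\ell}\le\frac{y(x-y)}{\ell}\le\frac{x^2}{4\ell}.\]
This proves $(ii)$. Differentiating the quadratic equation for $\ell$ with $n$ fixed, and using \eqref{eq:dv}, we obtain
\[\frac{\partial\ell}{\partial m}=\frac{k^2x-ky-(k-1)\ell}{k(x-y)(\ell+w)}=\frac1{\ell+w}\left(1+\frac{k-1}{k}\cdot\frac{x-w}{x-y}\right).\]
Now $(iii)$ follows from $y\le w<x$.
\end{proof}

Let $G$ be a graph with $n$ vertices and $m\ge1$ edges. Define $s$, $\eta$, $p_j$ and $q_j$ from the eigenvalues of $G$ as in Lemma \ref{lem:traces}, so that $\E(G)=2s$. Let $\ell$ and $\hat q$ be as in Proposition \ref{prop:ell}. Lemma \ref{lem:sigma3}, applied to the absolute values of the negative eigenvalues, gives $q_3\ge\tau(s,q_2)$. Combining this with Lemma \ref{lem:traces} and Proposition \ref{prop:ell}$(i)$, we obtain the two relations on which our main results rest:
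\begin{align}
q_2-\hat q&=s^2-\ell^2-p_2,\label{eq:key1}\\
F(s,q_2)-F(\ell,\hat q)&\ge 2\big(t(G)-\tau(n,m)\big)+s\lambda_1(G)\eta.\label{eq:key2}
\end{align}
By Theorem \ref{thm:Razborov}, both terms on the right of \eqref{eq:key2} are nonnegative.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose $s\le\ell$. Then $q_2\le\hat q$ by \eqref{eq:key1}, and Proposition \ref{prop:F} gives
\[F(s,q_2)\le F(\ell,q_2)\le F(\ell,\hat q),\]
where the last inequality is strict unless $q_2=\hat q$. By \eqref{eq:key2}, we must have $q_2=\hat q$, $t(G)=\tau(n,m)$ and $\eta=0$. Now \eqref{eq:key1} forces $s=\ell$. This proves that $\E(G)\ge2\ell$.

Assume that equality holds and $m>n^2/4$. Since $\eta=0$, Lemma \ref{lem:Smith} shows that $G$ consists of a complete multipartite graph on $n'\le n$ vertices and some isolated vertices. Thus $\tau(n,m)=t(G)\ge\tau(n',m)$. For $n'\le u\le n$, the profile of $(u,m)$ has $k\ge2$, so $\tau(u,m)$ is strictly decreasing in $u$. Hence $n'=n$, and Lemma \ref{lem:sigma3} shows that $G\cong K_{x,\ldots,x,y}$. Conversely, this graph has energy $2\ell$ by Lemma \ref{lem:multipartite} and Proposition \ref{prop:ell}$(ii)$.
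\end{proof}

\subsection{Special complete multipartite graphs}

We first compare a complete multipartite graph with the profile obtained by averaging all but one of its parts.

\begin{proposition}\label{prop:average}
Let $K=K_{z_1,\ldots,z_k,j}$ have $n$ vertices and at least one edge, and suppose $\bar x:=(n-j)/k\ge j$. Put $\lambda=\lambda_1(K)$ and $\delta=\sum_{i=1}^k(z_i-\bar x)^2$. Then
\[\lambda\le\ell\left(n,e(K)+\frac\delta2\right)-\frac{\lambda^2\delta}{(\lambda+\bar x)^2(\lambda+\bar x+\sqrt\delta)}.\]
\end{proposition}

\begin{proof}
Let $\ell^*=\ell(n,e(K)+\delta/2)$ and $\Phi(X)=\frac{k\bar x}{X+\bar x}+\frac{j}{X+j}$. Since $\sigma_2(\bar x,\ldots,\bar x,j)=e(K)+\delta/2$, Proposition \ref{prop:ell}$(ii)$ gives $\Phi(\ell^*)=1$. Sum the identity
\[\frac{z_i}{\lambda+z_i}=\frac{\bar x}{\lambda+\bar x}+\frac{\lambda(z_i-\bar x)}{(\lambda+\bar x)^2}-\frac{\lambda(z_i-\bar x)^2}{(\lambda+\bar x)^2(\lambda+z_i)}\]
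over $1\le i\le k$. By Lemma \ref{lem:multipartite} and $z_i\le\bar x+\sqrt\delta$, we get
\[\Phi(\lambda)-1\ge\frac{\lambda\delta}{(\lambda+\bar x)^2(\lambda+\bar x+\sqrt\delta)}\ge0.\]
As $\Phi$ is decreasing, $\lambda\le\ell^*$. As $X\Phi(X)$ is increasing, $\lambda\Phi(\lambda)\le\ell^*$. Thus $\ell^*-\lambda\ge\lambda(\Phi(\lambda)-1)$, and the assertion follows.
\end{proof}

The following graphs are familiar from the problem of minimizing the number of triangles \cite{LS}. For integers $1\le k\le n-1$ and $0\le j\le n/(k+1)$, put $b=\lfloor(n-j)/k\rfloor$, and note that $b\ge\max\{j,1\}$. Let $K(k,j)$ be the complete multipartite graph of order $n$ with one part of size $j$ and $k$ \emph{large} parts, each of size $b$ or $b+1$. For this graph, the quantity $\delta$ of Proposition \ref{prop:average} is at most $k/4$.

For $j\ge1$, we obtain $K(k,j)$ from $K(k,j-1)$ by moving a vertex from a part of size $b+1$ to the part of size $j-1$. Therefore
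\begin{equation}\label{eq:step}
1\le e(K(k,j))-e(K(k,j-1))=b-j+1\le b.
\end{equation}
Also, $K(k,0)$ is the $k$-partite Tur\'an graph, and $K(k,\lfloor\frac n{k+1}\rfloor)$ is the $(k+1)$-partite one. So these graphs form a single \emph{chain} of increasing size, from the edgeless graph to $K_n$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The graph $K_n$ has energy $2\ell(n,\binom n2)$, so assume $m<\binom n2$. Let $K=K(k,j-1)$ be the last graph in the chain with at most $m$ edges, and let $K(k,j)$ be the next one. Since $m\ge n-1=e(K(1,1))$, the graph $K$ is connected. By \eqref{eq:step}, we have $m-e(K)<b$. So we can place a star with $m-e(K)$ edges inside a part of size $b+1$. Lemma \ref{lem:norm}$(i)$ and Proposition \ref{prop:average} give
\[\E_n(m)\le2\lambda_1(K)+2\sqrt n\le2\ell(n,e(K)+\delta/2)+2\sqrt n.\]
If $k=1$, then $\delta=0$, and we are done because $\ell$ increases with $m$. If $k\ge2$, then $m\ge\lfloor n^2/4\rfloor\ge n^2/8$. By Proposition \ref{prop:ell}, from $m$ onwards the derivative of $\ell(n,\cdot)$ is at most $2/\ell\le n/m\le 8/n$. Since $\delta/2\le n/8$, we get $\ell(n,e(K)+\delta/2)\le\ell(n,m)+1$.
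\end{proof}

\section{Minimizing $\E(G)$ when $m\ge\frac25n^2$}\label{sec:dense}

In this section, we prove Theorem \ref{thm:dense}. Fix $n\ge60$ and $\frac25n^2\le m\le\binom n2$, and put $\ell=\ell(n,m)$. By Proposition \ref{prop:ell}$(ii)$, we have $\ell\ge0.8n\ge48$.

\medskip
\textbf{Proof outline.} We first use Cauchy's lemma to find a complete multipartite graph with exactly $m$ edges whose parts are close to a profile. We then show that it misses the bound of Theorem \ref{thm:lower} by less than $0.44$. Finally, we deduce from \eqref{eq:key2} that a graph which is not complete multipartite misses the bound by more than this.

\begin{claim}\label{claim:exists}
There is a graph $K=K_{z_1,\ldots,z_k,j}$ with $n$ vertices and $m$ edges such that $k\ge5$, $\bar x:=(n-j)/k\ge j$, and $\delta:=\sum_{i=1}^k(z_i-\bar x)^2\le0.4n$.
\end{claim}

\begin{proof}
Note that $e(K(5,0))\le\frac25n^2\le m$. Let $K(k,j)$ be the first graph in the chain, from $K(5,0)$ onwards, with at least $m$ edges, and put $d=e(K(k,j))-m$. Then $k\ge5$, and $0\le d\le b-1$ by \eqref{eq:step}. We will redistribute the vertices of the large parts so that the sum of the squares of their sizes grows by $2d$. This removes exactly $d$ edges. If $d=0$, there is nothing to do, so let $d\ge1$.

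If both sizes $b$ and $b+1$ occur among the large parts, select three large parts of one size and one of the other, and put $d'=d$. Otherwise, first move a vertex from one large part to another, which removes one edge. Then select four parts of sizes $b,b,b,b+1$, and put $d'=d-1$. Both selections are possible because $k\ge5$.

The selected sizes have an odd sum $\beta\ge4b+1$, and their squares sum to the odd number $(\beta^2+3)/4$. Let $\alpha=(\beta^2+3)/4+2d'$. Then $\alpha$ is odd and $\beta^2<4\alpha$. Since $6d'<2\beta$, we also have $3\alpha<\beta^2+2\beta+4$. By Lemma \ref{lem:Cauchy}, we can replace the selected parts by four parts whose sizes sum to $\beta$ and have squares summing to $\alpha$. The resulting graph has $m$ edges.

The redistribution leaves $\bar x$ unchanged and increases $\delta$ by $2d$. So in all cases
\[\delta\le\frac k4+2d\le\frac k4+\frac{2n}{k}-2.\]
The right-hand side is convex in $k$, and it is at most $0.4n$ for $k=5$ and for $k=n$. The claim follows.
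\end{proof}

\begin{claim}\label{claim:rounding}
The graph $K$ of Claim \ref{claim:exists} satisfies $\lambda_1(K)<\ell+0.22$.
\end{claim}

\begin{proof}
Put $\lambda=\lambda_1(K)$ and $\ell^*=\ell(n,m+\delta/2)$. Let $m\le m'\le m+\delta/2$, and let $k'$ be the first entry of the profile of $(n,m')$. Then $k'\ge5$ and $\ell(n,m')\ge2m'/n\ge(1-1/k')n$. By Proposition \ref{prop:ell}$(iii)$, the derivative of $\ell(n,\cdot)$ at $m'$, where it exists, is at most $\frac{2k'-1}{(k'-1)n}\le\frac9{4n}$. Hence
\[\ell^*\le\ell+\frac{9\delta}{8n}.\]
We have $\ell^*\ge\lambda\ge2m/n\ge0.8n$ and $\bar x\le0.2n$, so $\lambda/(\lambda+\bar x)\ge0.8$. Proposition \ref{prop:ell}$(ii)$, applied to $(n,m+\delta/2)$, gives
\[\lambda+\bar x+\sqrt\delta\le n+\frac{\bar x^2}{4\ell^*}+\sqrt{\delta}\le n+\frac n{80}+\sqrt{0.4n}\le1.1n,\]
where the last step uses $n\ge60$. By Proposition \ref{prop:average},
\[\lambda\le\ell+\left(\frac98-\frac{0.64}{1.1}\right)\frac\delta n\le\ell+0.544\cdot0.4<\ell+0.22.\qedhere\]
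\end{proof}

Now let $G^*$ have minimum energy among all graphs with $n$ vertices and $m$ edges. We use the notation of \eqref{eq:key1} and \eqref{eq:key2} for $G^*$. By Theorem \ref{thm:lower}, Lemma \ref{lem:multipartite} and Claim \ref{claim:rounding},
\begin{equation}\label{eq:s}
\ell\le s<\ell+0.22.
\end{equation}

\begin{claim}\label{claim:budget}
We have $F(s,q_2)-F(\ell,\hat q)\le0.22s^2+\frac s2\max\{0,\ 0.44s-p_2\}$.
\end{claim}

\begin{proof}
Since $2\hat q<\ell^2\le s^2$, Proposition \ref{prop:F} and \eqref{eq:s} give $F(s,\hat q)-F(\ell,\hat q)\le0.22s^2$. If $q_2\le\hat q$, then $F(s,q_2)\le F(s,\hat q)$ and we are done. So assume $q_2>\hat q$.

We have $\ell^2\ge4m^2/n^2\ge\frac85m$, and hence $\hat q\ge\frac38\ell^2\ge\frac13s^2$ by \eqref{eq:s}. So for $\hat q\le v\le q_2$, the profile of $(s,v)$ has first entry at least $3$. By Proposition \ref{prop:F}, we get $F(s,q_2)-F(s,\hat q)\le\frac s2(q_2-\hat q)$. Finally, \eqref{eq:key1} and \eqref{eq:s} give $q_2-\hat q\le0.44s-p_2$.
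\end{proof}

\begin{claim}\label{claim:lambda2}
We have $\lambda_2(G^*)\le0.31$.
\end{claim}

\begin{proof}
Otherwise, $\lambda_1(G^*)$ and $\eta$ are both at least $0.31$, and their sum is $s\ge48$. Thus
\[\lambda_1(G^*)\,\eta\ge0.31(s-0.31)>0.3s.\]
So the right-hand side of \eqref{eq:key2} exceeds $0.3s^2$. On the other hand, $p_2>0.3s$ by Lemma \ref{lem:traces}$(ii)$. By Claim \ref{claim:budget}, the left-hand side of \eqref{eq:key2} is at most $0.22s^2+0.07s^2=0.29s^2$, a contradiction.
\end{proof}

\begin{claim}\label{claim:isolated}
The graph $G^*$ is complete multipartite.
\end{claim}

\begin{proof}
By Claim \ref{claim:lambda2} and Lemma \ref{lem:Smith}, we only need to exclude isolated vertices. By Lemma \ref{lem:multipartite}, we have $s=\lambda_1(G^*)$, so $s^2\le2m$. Suppose $G^*$ has an isolated vertex. For $n-1\le u\le n$, the profile of $(u,m)$ has first entry at least $5$. Theorem \ref{thm:Razborov} and Proposition \ref{prop:F} then give
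\[t(G^*)\ge\tau(n-1,m)\ge\tau(n,m)+\frac23m.\]
So the right-hand side of \eqref{eq:key2} is at least $\frac43m\ge\frac23s^2$. By Claim \ref{claim:budget}, the left-hand side is at most $0.44s^2$, a contradiction.
\end{proof}

In particular, $G^*$ is connected, so $\E(G^*)=\E_n(m)$. Together with \eqref{eq:s}, this proves Theorem \ref{thm:dense}.

\section{Asymptotics of $\E_n(m)$ when $m=O(n)$}\label{sec:sparse}

\subsection{Special bipartite graphs}

Let $\one_S$ denote the characteristic vector of a set $S$. For nonempty sets $S,S'$ of sizes $i<j$ and weights $\xi,\xi'>0$, the matrix $M=\xi\one_S\one_S^T+\xi'\one_{S'}\one_{S'}^T$ has two nonzero eigenvalues. Their product is $\xi\xi'(ij-|S\cap S'|^2)$. Suppose that $\xi+\xi'=1$ and $\tr M=\xi i+\xi'j=\mu$. Then $\xi=\frac{j-\mu}{j-i}$ and $\xi'=\frac{\mu-i}{j-i}$. Since $|S\cap S'|\le i$, we get
\begin{equation}\label{eq:twotypes}
\big(\tr M^{1/2}\big)^2\ge\mu+2\sqrt{i(\mu-i)\,\frac{j-\mu}{j-i}},
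\end{equation}
with equality if $S\subset S'$.

Suppose that $\mu=h+\theta$ is not an integer. For $j=h+1$, the expression under the square root equals $(1-\theta)g(i)$, where
\[g(i)=\frac{i(\mu-i)}{h+1-i}=i-(1-\theta)\frac{i}{h+1-i}.\]
The function $g$ is concave on $[1,h]$, with $g(1)=(\mu-1)/h$ and $g(h)=h\theta$. Therefore
\begin{equation}\label{eq:phi}
\min_{1\le i\le h}(1-\theta)g(i)=\varphi(\mu).
\end{equation}

\begin{proposition}\label{prop:hubs}
Let $B$ be a $0$--$1$ matrix with $N\ge1$ rows, none of them zero, and with $a$ ones in total. For every real $f\ge0$,
\[\|B\|_*+\sqrt f\ge\sqrt N\,\psi\left(\frac{a+f}{N}\right).\]
\end{proposition}

\begin{proof}
Put $\mu=(a+f)/N$. Introduce a variable $\xi_S\ge0$ for each nonempty set $S$ of columns, and one more variable $\zeta\ge0$. Consider the polytope defined by
\[\sum_S\xi_S=1\quad\text{and}\quad\sum_S|S|\xi_S+\zeta=\mu,\]
and on it the function
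\[P=\tr\Big(\sum_S\xi_S\one_S\one_S^T\Big)^{1/2}+\sqrt\zeta.\]
If $\xi_S$ is the fraction of the rows of $B$ with support $S$, and $\zeta=f/N$, then $\sqrt N\,P=\|B\|_*+\sqrt f$. The map $M\mapsto\tr M^{1/2}$ is concave on positive semidefinite matrices, so $P$ attains its minimum at a vertex of the polytope. It suffices to show that $P\ge\psi(\mu)$ at every vertex.

Clearly $P\ge\sqrt\mu$, which is enough if $\mu$ is an integer. Otherwise, a vertex has exactly two nonzero coordinates, and we have the following cases.

\textbf{Case 1:} The nonzero coordinates are $\xi_S$ and $\xi_{S'}$.

Then $i=|S|\le h$ and $j=|S'|\ge h+1$, up to symmetry. Since $\frac{j-\mu}{j-i}$ increases with $j$, the bound follows from \eqref{eq:twotypes} and \eqref{eq:phi}.

\textbf{Case 2:} The nonzero coordinates are $\xi_S$ and $\zeta$.

Then $i=|S|\le h$ and $P^2=\mu+2\sqrt{i(\mu-i)}$. Since $i(\mu-i)\ge(1-\theta)g(i)$, the bound follows from \eqref{eq:phi}.
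\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

Fix $\mu\ge1$, and let $m=(\mu+o(1))n$ with $m\ge n-1$. We begin with the upper bound.

\begin{claim}\label{claim:construction}
We have $\E_n(m)\le(2\psi(\mu)+o(1))\sqrt n$.
\end{claim}

\begin{proof}
If $\mu$ is an integer, let $G_0=K_{\mu,n-\mu}$, and call the vertices of the small part \emph{hubs}. Otherwise, let $i\in\{1,h\}$ attain the minimum in \eqref{eq:phi}. Construct a bipartite graph $G_0$ with $h+1$ hubs by joining $\lfloor\frac{\mu-i}{h+1-i}\,n\rfloor$ vertices to all hubs, and the remaining non-hub vertices to the first $i$ hubs. In both cases $G_0$ is connected and has $\mu n+O(1)$ edges. Its energy is $(2\psi(\mu)+o(1))\sqrt n$, by the equality case of \eqref{eq:twotypes} when $\mu$ is not an integer.

To reach exactly $m$ edges, either add a star with $o(n)$ edges among the non-hub vertices, or delete $o(n)$ edges at the last hub. Deletion is needed only if $\mu>1$, and then the graph stays connected. The claim follows from Lemma \ref{lem:norm}$(i)$.
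\end{proof}

Let $G^*$ be a connected graph with $n$ vertices, $m$ edges and energy $\E_n(m)$. Choose a constant $C=C(\mu)$ such that $m\le Cn$ and $\E(G^*)\le C\sqrt n$ for all large $n$. Fix a small $\varepsilon>0$. Implicit constants below depend only on $\mu$, except that $O_\varepsilon(1)$ may also depend on $\varepsilon$.

The intervals $(\rho^4n,\rho n]$ with $\rho=\varepsilon^{4^i}$ and $0\le i<\lceil2C/\varepsilon\rceil$ are disjoint, and the degrees of $G^*$ sum to at most $2Cn$. So we can choose one of these values of $\rho$ such that the degrees lying in $(\rho^4n,\rho n]$ sum to at most $\varepsilon n$. Let $H$, $W$ and $L$ be the sets of vertices whose degrees lie above, in, and below this interval, respectively. Then $|H|\le2C/\rho=O_\varepsilon(1)$ and $|W|\le\varepsilon n$. Let $D$ be the set of non-isolated vertices of $G^*[L]$, and let $I$ be the set of vertices in $L\setminus D$ with a neighbour in $H$.

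\begin{claim}\label{claim:D}
We have $|D|\le C\rho^2n$.
\end{claim}

\begin{proof}
The graph $G^*[D]$ has no isolated vertex, and its maximum degree is at most $\rho^4n$. By Lemma \ref{lem:norm}$(ii)$, its energy is at most $C\sqrt n$. Now apply Lemma \ref{lem:norm}$(iii)$.
\end{proof}

\begin{claim}\label{claim:count}
Let $a$ be the number of edges between $I$ and $H$, and let $f=e(G^*[D])$. Then
\[|I|=n-O(\varepsilon n)-O_\varepsilon(1)\quad\text{and}\quad a+f=m-O(\varepsilon n)-O_\varepsilon(1).\]
\end{claim}

\begin{proof}
Since $G^*$ is connected, every vertex in $L\setminus(D\cup I)$ has a neighbour in $W$. So there are at most $\varepsilon n$ such vertices. The first estimate follows from this and the bounds on $|H|$, $|W|$ and $|D|$.

An edge not counted by $a+f$ meets $W$, lies inside $H$, or joins $H$ to $D$. The numbers of such edges are at most $\varepsilon n$, $|H|^2$ and $|H||D|\le2C^2\rho n\le2C^2\varepsilon n$, respectively. This gives the second estimate.
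\end{proof}

Let $B$ be the $I\times H$ submatrix of $A(G^*)$. By Lemma \ref{lem:norm}$(ii)$, Theorem \ref{thm:CCGH} and Proposition \ref{prop:hubs},
\[\E_n(m)\ge\E(G^*[D])+2\|B\|_*\ge2\sqrt f+2\|B\|_*\ge2\sqrt{|I|}\;\psi\left(\frac{a+f}{|I|}\right).\]
Let $n\to\infty$ and then $\varepsilon\to0$. By Claim \ref{claim:count} and the continuity of $\psi$, we obtain $\liminf\E_n(m)/(2\sqrt n)\ge\psi(\mu)$. Together with Claim \ref{claim:construction}, this proves Theorem \ref{thm:sparse}.

\section{Concluding remarks}\label{sec:conclusion}

Theorems \ref{thm:lower}, \ref{thm:upper} and \ref{thm:sparse} give the leading term of $\E_n(m)$ for every $m$. They do not identify the extremal graphs for every pair $(n,m)$, and a complete list must involve arithmetic. For instance, when $m\le n^2/4$, the bound $2\sqrt m$ is attained by a connected graph only if $n^2-4m$ is a perfect square.

The constant $\frac25$ in Theorem \ref{thm:dense} reflects our use of five large parts in Claim \ref{claim:exists}. Cauchy's lemma itself needs only four, which suggests the following question.

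\begin{problem}
Suppose $n$ is sufficiently large and $m\ge\frac38n^2$. Is every graph of minimum energy with $n$ vertices and $m$ edges complete multipartite?
\end{problem}

In the sparse range, Theorem \ref{thm:sparse} is only asymptotic. The graphs $G_0$ in the proof of Claim \ref{claim:construction} have at most four nonzero eigenvalues, and it would be interesting to know whether the extremal graphs share this property.

\begin{problem}
Fix a non-integer $\mu>2$, and suppose $m/n\to\mu$. Is it true that, for sufficiently large $n$, every connected graph with $n$ vertices, $m$ edges and energy $\E_n(m)$ has adjacency rank at most $4$?
\end{problem}

\end{document}
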